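\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\hx}{\hat{\mathbf x}}
\newcommand{\ba}{\mathbf a}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\SL}{\mathsf L}
\newcommand{\SH}{\mathsf H}
\newcommand{\SC}{\mathsf C}
\newcommand{\ve}{\varepsilon}
\newcommand{\lu}{\langle}
\newcommand{\ru}{\rangle}
\newcommand{\lat}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\iop}{\mathsf{Int}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Eigenvalue estimates for density matrices]
{A short proof of the eigenvalue estimates for the Coulombic
one-particle density matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

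\begin{abstract}
Let $\psi$ be an eigenfunction of an $N$-electron atom, and let $\gamma$ and
$\tau$ be its one-particle density matrix and kinetic energy density matrix.
A.~V.~Sobolev proved that $\lambda_k(\gamma)\lesssim k^{-8/3}$ and
$\lambda_k(\tau)\lesssim k^{-2}$, with constants expressed through the
one-particle density, and that the exponents improve to $10/3$ and $8/3$ if
$\psi$ is zero at the electron coalescence points. We give a short proof of all
four estimates, with the same dependence on $\psi$.

The proof does not use the pointwise regularity theory of Coulombic
eigenfunctions. We view the Schr\"odinger equation as an equation in the
coordinate of a single electron, and deduce the required smoothness from the
Hardy and Sobolev inequalities in $\R^3$.
\end{abstract}

\maketitle

\section{Introduction}

An atom with $N$ electrons at the points $x_1,\dots,x_N\in\R^3$ and a nucleus of
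fixed charge $Z>0$ at the origin has the Hamiltonian
\begin{equation}\label{eq:H}
\CH=\sum_{j=1}^N\Big(-\Delta_{x_j}-\frac{Z}{|x_j|}\Big)
+\sum_{1\le i<j\le N}\frac1{|x_i-x_j|}.
\end{equation}
By Kato's theorem, $\CH$ is self-adjoint in $\SL^2(\R^{3N})$ on the Sobolev space
$\SH^2(\R^{3N})$, and it is bounded from below, see
\cite[Theorems X.12, X.16]{RS}. Let $\psi\in\SH^2(\R^{3N})$ be a non-zero solution
of $\CH\psi=E\psi$, $E\in\R$. We single out the last electron and write $x=x_N$,
$\hx=(x_1,\dots,x_{N-1})$. The kernels
\begin{align*}
\gamma(x,y)&=\int_{\R^{3N-3}}\overline{\psi(\hx,x)}\,\psi(\hx,y)\,d\hx,\\
\tau(x,y)&=\int_{\R^{3N-3}}\overline{\nabla_x\psi(\hx,x)}\cdot
\nabla_y\psi(\hx,y)\,d\hx
\end{align*}
are known as the \textit{one-particle density matrix} and the
\textit{one-particle kinetic energy density matrix}. They define non-negative
trace class operators $\iop(\gamma)$, $\iop(\tau)$ in $\SL^2(\R^3)$. The decay of
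their eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ measures how well $\psi$ can be
approximated using finitely many one-electron functions.

For two electrons, the law $\lambda_k(\iop(\gamma))\asymp k^{-8/3}$ was put forward
in the quantum chemistry literature, see \cite{CP}. For any $N$ and exponentially
decaying $\psi$, A.~V.~Sobolev \cite{S1,S2,S3} established upper bounds and
asymptotic formulas of order $k^{-8/3}$ for $\gamma$ and $k^{-2}$ for $\tau$.
Bounds for the density matrices of several particles are due to P.~Hearnshaw
\cite{H}. In \cite{S25} Sobolev obtained the two theorems below, in which $\psi$
enters only through the \textit{one-particle density}
\[
\rho(x)=\int_{\R^{3N-3}}|\psi(\hx,x)|^2\,d\hx .
\]
To state them, put $\CC_n=n+[-1/2,1/2)^3$, $n\in\Z^3$, and
\[
\lat{\rho}_q=\Big[\sum_{n\in\Z^3}\|\rho\|_{\SL^1(\CC_n)}^q\Big]^{1/q},\qquad q>0.
\]

\begin{thm}\label{thm:main}
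There is a constant $C=C(N,Z,E)$ such that for every eigenfunction $\psi$ of $\CH$
with eigenvalue $E$ and all $k\ge1$,
\[
\lambda_k(\iop(\gamma))\le Ck^{-8/3}\,\lat{\rho}_{3/8},\qquad
\lambda_k(\iop(\tau))\le Ck^{-2}\,\lat{\rho}_{1/2}.
\]
\end{thm}

Eigenfunctions of $\CH$ are continuous \cite{K}, so it makes sense to impose the
condition
\begin{equation}\label{eq:van}
\psi(\hx,x_j)=0\quad\text{for all } \hx\in\R^{3N-3} \text{ and } j=1,\dots,N-1.
\end{equation}
Every totally antisymmetric eigenfunction has this property.

\begin{thm}\label{thm:main0}
If, in addition, \eqref{eq:van} holds, then for all $k\ge1$,
\[
\lambda_k(\iop(\gamma))\le Ck^{-10/3}\,\lat{\rho}_{3/10},\qquad
\lambda_k(\iop(\tau))\le Ck^{-8/3}\,\lat{\rho}_{3/8},
\]
again with $C=C(N,Z,E)$.
\end{thm}

For totally antisymmetric $\psi$, asymptotic formulas of the same orders were
recently found by S.~Fournais and A.~V.~Sobolev \cite{FSob}.

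Our aim is a simpler proof of Theorems \ref{thm:main} and \ref{thm:main0}. The
proof in \cite{S25} rests on pointwise estimates for higher derivatives of $\psi$
near the coalescence set. For Theorem \ref{thm:main} they are taken from
\cite{FS}. For Theorem \ref{thm:main0} they are derived from the
$\SC^{1,1}$-regularity theorem of \cite{FHOS}, which involves a logarithmic
three-body factor, and from the rescaled elliptic estimates of \cite{HS}. The
singular value bounds in \cite{FSob} are built on the same pointwise theory.

We need none of these results. The Hamiltonian of the first $N-1$ electrons is
bounded from below and commutes with differentiation in $x$. If it is kept on the
left-hand side of the equation, together with $-\Delta_x$, then the inverse of the
left-hand side still gains two derivatives in $x$, in the $\SL^2$-sense. For fixed
$\hx$, the right-hand side is a sum of $N$ functions on $\R^3$, each containing
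coefficients that are singular at one point only. These terms are estimated one at
a time, so collisions of three or more particles never have to be examined. A
single weight $e^{g_n(x)}$ both localizes the estimate near the cube $\CC_n$ and
removes the cusp at the nucleus. The eigenvalue bounds then follow by truncating a
Fourier series on each cube.

The closest precedent for our regularity argument is the work of R.~L.~Frank,
L.~Meng, P.~T.~Nam and H.~Siedentop \cite{FMNS} on minimizers of the M\"uller
functional. For a two-body Coulomb equation on $\R^6$ they use the Hardy and Sobolev
inequalities to prove Besov smoothness of order $5/2$, and they reach the order
$7/2$ after division by a full Jastrow factor. What we add is the reduction of the
$N$-body problem to one variable, the uniform local form of the estimate, which
produces $\lat{\rho}_q$, and the use of \eqref{eq:van} in place of an
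electron--electron Jastrow factor. The idea of exploiting \eqref{eq:van} through a
stronger Hardy inequality comes from H.~Yserentant's theory of mixed regularity
\cite{Y}; see \cite{MY} for a related gain on the Fourier side. Our weight combines
the nuclear part of the Jastrow factor of \cite{HOS} with an exponential weight in
the spirit of \cite{CT}. The nuclear factor is also split off in \cite{S25}. The
spectral part of the proof follows the approximation method of M.~Sh.~Birman and
M.~Z.~Solomyak \cite{BS77}, with Fourier sums as in \cite{S25}. By distributing the
rank among the cubes directly, we avoid the triangle inequalities for weak Schatten
classes.

The smoothness estimate is proved in Sect.~\ref{sect:reg}. In Sect.~\ref{sect:int}
smoothness of a kernel is converted into a bound for its singular values.
Sect.~\ref{sect:proof} combines the two. The following notation is used throughout.

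\textit{Derivatives.} From now on $\nabla$ and $\Delta$ act only on $x\in\R^3$. By
$|\nabla^iv|$ we mean the Euclidean norm of the tensor of all derivatives of order
$i$. We set $\lu x\ru=(1+|x|^2)^{1/2}$.

\textit{Norms.} The space $\SH^m=\SH^m(\R^3)$, $m=0,1,\dots$, has the norm
$\|v\|_{\SH^m}=\|(1-\Delta)^{m/2}v\|_{\SL^2}$. For scalar or vector functions on
$\R^{3N}$ we write
\[
\|u\|_m^2=\int_{\R^{3N-3}}\|u(\hx,\,\cdot\,)\|_{\SH^m}^2\,d\hx ,
\]
so that $\|u\|_0$ is the norm in $\SL^2(\R^{3N})$. If $N=1$, the variable $\hx$ is
absent.

\textit{Bounds.} The relation $X\lesssim Y$ stands for $X\le CY$, and $X\asymp Y$
for the two-sided bound. The constant may depend on $N,Z,E$ and on the orders of
smoothness involved, but never on $\psi$, on the points $n$, $y$, $\hx$, or on the
parameters $\ve$, $M$, $k$.

\textit{Integral operators.} A kernel $T\in\SL^2(\R^{3N};\mathbb C^p)$ defines the
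operator $(\iop(T)\phi)(\hx)=\int T(\hx,x)\phi(x)\,dx$ from $\SL^2(\R^3)$ to
$\SL^2(\R^{3N-3};\mathbb C^p)$. Its singular values are
$s_1\ge s_2\ge\dots$, and its Hilbert--Schmidt norm is $\|T\|_0$.

\section{Regularity of $\psi$}\label{sect:reg}

\subsection{Bounds}
We measure smoothness of half-integer order $\sigma=m+1/2$, $m=0,1,\dots$, by
\begin{equation}\label{eq:def}
[u]_\sigma=\sup_{0<\ve\le1}\ \ve^{-1/2}
\inf_{u=u'+u''}\big(\|u'\|_m+\ve\|u''\|_{m+1}\big).
\end{equation}
This is the usual $K$-functional form of the Besov norm
$\mathsf B^\sigma_{2,\infty}$ in the variable $x$, but we use nothing beyond the
definition. Taking $\ve=1$, we see that $\|u\|_0\le[u]_\sigma$.

For $n\in\Z^3$ define
\[
g_n(x)=\frac Z2\big(|x|-\lu x\ru\big)-\lu x-n\ru,\qquad
u_n(\hx,x)=e^{g_n(x)}\psi(\hx,x).
\]
Let $r_y(x)=\min\{1,|x-y|\}$. The function $|x|-\lu x\ru$ and all derivatives of
$\lu x\ru$ of positive order are bounded. Therefore
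\begin{equation}\label{eq:g}
e^{g_n(x)}\asymp e^{-|x-n|},\qquad
|\nabla^{i+1}g_n|\lesssim r_0^{-i},\quad i=0,1,2.
\end{equation}

\begin{thm}\label{thm:reg}
For all $n\in\Z^3$ we have $[u_n]_{5/2}\lesssim\|u_n\|_0$. Under the condition
\eqref{eq:van} we have $[u_n]_{7/2}\lesssim\|u_n\|_0$.
\end{thm}

The proof uses three inequalities for functions on $\R^3$:
\begin{gather}
\|v\|_{\SL^\infty}\lesssim\|v\|_{\SH^2},\qquad
\|v/r_y\|_{\SL^2}\lesssim\|v\|_{\SH^1},\label{eq:hardy}\\
\|v/r_y^2\|_{\SL^2}\lesssim\|v\|_{\SH^2}\quad\text{if } v(y)=0.\label{eq:hardy0}
\end{gather}
The first is the Sobolev embedding of $\SH^2$ into the bounded continuous functions.
The second follows from Hardy's inequality
$\||x|^{-1}v\|_{\SL^2}\le2\|\nabla v\|_{\SL^2}$. To check the third, take $y=0$ and
put $\phi=|x|^{-1}|\nabla v|$. For $v\in\SC_0^\infty(\R^3)$ we have
\[
\frac{|v(x)-v(0)|}{|x|^2}\le\int_0^1t\,\phi(tx)\,dt .
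\]
By the inequalities of Minkowski and Hardy, the $\SL^2$-norm of the left-hand side
is at most $\|\phi\|_{\SL^2}\int_0^1t^{-1/2}dt\le4\|\nabla^2v\|_{\SL^2}$. This bound
extends to $v\in\SH^2$ by density and Fatou's lemma, and \eqref{eq:hardy0} follows
because $r_0^{-2}\le1+|x|^{-2}$.

\subsection{The equation for $u_n$}
Fix $n$ and write $g=g_n$, $u=u_n$. By \eqref{eq:g}, the functions $e^g$ and
$\nabla e^g$ are bounded and $|\nabla^2e^g|\lesssim r_0^{-1}$. Thus
$u\in\SH^2(\R^{3N})$ in view of \eqref{eq:hardy}.

Let $\hat\CH$ be the operator \eqref{eq:H} for the electrons $x_1,\dots,x_{N-1}$
($\hat\CH=0$ if $N=1$). Choose $\mu=\mu(N,Z)$ so that $\hat\CH+\mu\ge1$, and put
$\CL=-\Delta+\hat\CH+\mu$. Substituting $\psi=e^{-g}u$ in $\CH\psi=E\psi$, we get
\begin{equation}\label{eq:u}
\CL u=f,\qquad f=\ba\cdot\nabla u+bu-\sum_{j=1}^{N-1}\frac{u}{|x-x_j|},
\end{equation}
where
\[
\ba=-2\nabla g,\qquad b=|\nabla g|^2+\Big(\frac Z{|x|}-\Delta g\Big)+E+\mu .
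\]
Since $\Delta|x|=2/|x|$, the expression in brackets equals
$\frac Z2\Delta\lu x\ru+\Delta\lu x-n\ru$. Hence, by \eqref{eq:g},
\begin{equation}\label{eq:ab}
|\nabla^i\ba|+|\nabla^ib|\lesssim r_0^{-i},\qquad i=0,1,2.
\end{equation}

The Fourier transform in $x$ turns $\CL^{-1}$ into multiplication by the operator
$(|\xi|^2+\hat\CH+\mu)^{-1}$, whose norm in $\SL^2(\R^{3N-3})$ is at most
$\lu\xi\ru^{-2}$. By Plancherel's theorem, for any $F\in\SL^2(\R^{3N})$,
\begin{equation}\label{eq:gain}
\|\CL^{-1}F\|_{m+2}\le\|F\|_m,\qquad\text{and hence}\qquad
[\CL^{-1}F]_{\sigma+2}\le[F]_\sigma .
\end{equation}

\subsection{One singular point}
The next lemma handles the individual terms of $f$ for fixed $\hx$. Fix a function
$\theta\in\SC_0^\infty(\{|x|<1\})$ equal to $1$ for $|x|\le1/2$.

\begin{lem}\label{lem:one}
Let $l\in\{0,1\}$ and $v\in\SH^2$. Consider one of the two cases:
\begin{enumerate}
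\item[(a)] $h=|x-y|^{-1}v$, where $y\in\R^3$, and $v(y)=0$ if $l=1$;
\item[(b)] $h=\ba\cdot\nabla v+bv$ and $y=0$.
\end{enumerate}
Then
\begin{equation}\label{eq:one1}
\|h\|_{\SH^l}\lesssim\|v\|_{\SH^{l+1}}.
\end{equation}
If $v\in\SH^{l+2}$, then with $\theta_\ve(x)=\theta((x-y)/\ve)$, $0<\ve\le1$, we also
have
\begin{equation}\label{eq:one2}
\|\theta_\ve h\|_{\SH^l}+\ve\|(1-\theta_\ve)h\|_{\SH^{l+1}}
\lesssim\ve^{1/2}\|v\|_{\SH^{l+2}}.
\end{equation}
\end{lem}

\begin{proof}
Write $r=r_y$, and for $x\ne y$ put $D_m=\sum_{i=0}^mr^{i-m}|\nabla^ih|$. Let
$w=|v|/r+|\nabla v|$ in case (a), and $w=|v|+|\nabla v|$ in case (b). The Leibniz
rule, together with the bound $|\nabla^i|x-y|^{-1}|\lesssim r^{-i-1}$ or with
\eqref{eq:ab}, gives in both cases
\begin{equation}\label{eq:D}
D_0\lesssim w,\qquad D_1\lesssim\frac wr+|\nabla^2v|,\qquad
D_2\lesssim\frac w{r^2}+\frac{|\nabla^2v|}r+|\nabla^3v|,
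\end{equation}
where $D_2$ is used only if $v\in\SH^3$. Since
$|\nabla^i\theta_\ve|\lesssim r^{-i}$, the same rule shows that
\begin{equation}\label{eq:cut}
|\nabla^i(\theta_\ve h)|+|\nabla^i((1-\theta_\ve)h)|\lesssim D_m,\qquad
0\le i\le m .
\end{equation}

By \eqref{eq:D}, \eqref{eq:hardy} and, in case (a) with $l=1$, \eqref{eq:hardy0}, we
have $\|D_l\|_{\SL^2}\lesssim\|v\|_{\SH^{l+1}}$. The functions $(1-\theta_\ve)h$
vanish near $y$, so by \eqref{eq:cut} their $\SH^l$-norms obey the same bound. They
converge to $h$ in $\SL^2$ as $\ve\to0$. Hence $h\in\SH^l$, and \eqref{eq:one1}
holds.

Now let $v\in\SH^{l+2}$, and normalize it so that $\|v\|_{\SH^{l+2}}=1$. Put $W=|v|$
if $l=0$, and $W=w$ if $l=1$. Then \eqref{eq:D} yields
\[
D_{l+1}\lesssim\frac W{r^2}+G,\qquad
G=\frac{|\nabla^{l+1}v|}r+|\nabla^{l+2}v|,
\]
and by \eqref{eq:hardy},
\[
\|W\|_{\SL^\infty}+\|W\|_{\SL^2}+\|G\|_{\SL^2}\lesssim1 .
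\]
In case (a) with $l=1$ we have used here that
$|v|/r\le\|v\|_{\SL^\infty}+\|\nabla v\|_{\SL^\infty}$, because $v(y)=0$. Finally,
\eqref{eq:cut} and the inequality $D_l\le rD_{l+1}$ give
\begin{align*}
\|\theta_\ve h\|_{\SH^l}^2
&\lesssim\int_{|x-y|<\ve}\big(|x-y|^{-2}+\ve^2G^2\big)\,dx\lesssim\ve,\\
\|(1-\theta_\ve)h\|_{\SH^{l+1}}^2
&\lesssim\int_{|x-y|>\ve/2}\big(|x-y|^{-4}+W^2+G^2\big)\,dx\lesssim\ve^{-1}.
\end{align*}
This is \eqref{eq:one2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}}
For a.e.\ $\hx$ the function $v=u(\hx,\,\cdot\,)$ belongs to $\SH^2$, and under the
condition \eqref{eq:van} it vanishes at $x_1,\dots,x_{N-1}$. So Lemma \ref{lem:one}
applies to the terms of $f$ in \eqref{eq:u}, with $y=0,x_1,\dots,x_{N-1}$
respectively. The value $l=0$ is always admissible, and $l=1$ is admissible if
\eqref{eq:van} holds. The cut-offs $\theta((x-x_j)/\ve)$ are jointly measurable in
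$(\hx,x)$. Squaring \eqref{eq:one1} and \eqref{eq:one2}, integrating in $\hx$ and
adding up the terms, we obtain
\[
\|f\|_l\lesssim\|u\|_{l+1},\qquad [f]_{l+1/2}\lesssim\|u\|_{l+2}.
\]
As $u=\CL^{-1}f$, it follows from \eqref{eq:gain} that
\begin{equation}\label{eq:chain}
[u]_{l+5/2}\lesssim\|u\|_{l+2}\lesssim\|u\|_{l+1}
\end{equation}
for each admissible $l$. By the Cauchy--Schwarz inequality and \eqref{eq:chain} with
$l=0$,
\[
\|u\|_1^2\le\|u\|_0\|u\|_2\lesssim\|u\|_0\|u\|_1 .
\]
Therefore $\|u\|_2\lesssim\|u\|_1\lesssim\|u\|_0$, and both assertions of the theorem
follow from \eqref{eq:chain}.
\qed

\section{Singular values of integral operators}\label{sect:int}

\subsection{Main estimate}
Let $\sigma=m+1/2$ with an integer $m\ge0$. We consider kernels
$T\in\SL^2(\R^{3N};\mathbb C^p)$ which, on each cube, have smoothness $\sigma$ up to
a bounded factor depending on $x$ only. Precisely, assume that for every $n\in\Z^3$,
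\begin{equation}\label{eq:T}
T(\hx,x)=B_n(x)U_n(\hx,x)\quad\text{for } x\in\CC_n,\qquad
\|B_n\|_{\SL^\infty(\CC_n)}\,[U_n]_\sigma\le A_n,
\end{equation}
where $U_n:\R^{3N}\to\mathbb C^{p'}$, $B_n(x)$ is a $p\times p'$ matrix, and $A_n>0$.
In this section constants depend only on $\sigma$, $p$ and $p'$.

\begin{thm}\label{thm:int}
Assume \eqref{eq:T}, and let $1/q=1+2\sigma/3$. Then for all $k\ge1$,
\[
s_k(\iop(T))^2\lesssim k^{-1/q}\Big[\sum_{n\in\Z^3}A_n^{2q}\Big]^{1/q}.
\]
\end{thm}

The only fact about compact operators that we need is E.~Schmidt's approximation
inequality, see \cite[Chapter 11, Theorem 4.7]{BS}: for square integrable kernels
$T$ and $K$,
\begin{equation}\label{eq:schmidt}
\sum_{j>\rank\iop(K)}s_j(\iop(T))^2\le\|T-K\|_0^2 .
\end{equation}

\subsection{Approximation on a cube}
Put $\Omega_n=\R^{3N-3}\times\CC_n$ and $c=27pp'$.

\begin{lem}\label{lem:cube}
Assume \eqref{eq:T}. For all $n\in\Z^3$ and $M>0$ there is a kernel $K$, equal to
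zero outside $\Omega_n$, such that
\[
\rank\iop(K)\le cM^3,\qquad\|T-K\|_{\SL^2(\Omega_n)}\lesssim M^{-\sigma}A_n .
\]
\end{lem}

\begin{proof}
If $M<1$, take $K=0$ and recall that $\|U_n\|_0\le[U_n]_\sigma$.

Let $M\ge1$. Fix $\chi\in\SC_0^\infty((-\pi,\pi)^3)$ equal to $1$ on $\CC_0$. Given a
function $U$, expand $\chi(x-n)U(\hx,x)$ in a Fourier series on $n+(-\pi,\pi)^3$, and
denote by
\[
PU=\sum_{\nu\in\Z^3,\ |\nu|\le M}\alpha_\nu(\hx)e^{i\nu\cdot x}
\]
its partial sum. By Parseval's identity, for $j=m$ and $j=m+1$,
\[
\|U-PU\|_{\SL^2(\Omega_n)}\le M^{-j}\big\|\nabla^j\big(\chi(\,\cdot-n)U\big)\big\|_0
\lesssim M^{-j}\|U\|_j .
\]
Since $P$ is linear, any decomposition $U_n=U'+U''$ leads to
\[
\|U_n-PU_n\|_{\SL^2(\Omega_n)}\lesssim M^{-m}\big(\|U'\|_m+M^{-1}\|U''\|_{m+1}\big).
\]
By \eqref{eq:def} with $\ve=M^{-1}$, the infimum of the right-hand side is at most
$M^{-\sigma}[U_n]_\sigma$. Thus the kernel equal to $B_nPU_n$ on $\Omega_n$, and to
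zero elsewhere, has the required accuracy. Call it $K$. Each of the $p$ components of
$\iop(K)\phi$ is a linear combination of the components of the coefficients
$\alpha_\nu$, $|\nu|\le M$, of $PU_n$. Hence
$\rank\iop(K)\le pp'(2M+1)^3\le cM^3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:int}}
We may suppose that $S=\sum_nA_n^{2q}$ is finite. Let $K_n$ be the kernel given by
Lemma \ref{lem:cube} for $M=M_n$, where
\[
cM_n^3=\frac k2\cdot\frac{A_n^{2q}}S .
\]
The ranks of the operators $\iop(K_n)$ add up to at most $k/2$. So the sum
$K=\sum_nK_n$ has finitely many non-zero terms, and $\rank\iop(K)\le k/2$. There are
at least $k/2$ integers $j$ with $k/2<j\le k$, and the sets $\Omega_n$ form a
partition of $\R^{3N}$. Consequently, by \eqref{eq:schmidt},
\[
\frac k2\,s_k(\iop(T))^2\le\|T-K\|_0^2\lesssim\sum_nM_n^{-2\sigma}A_n^2
\lesssim\Big(\frac Sk\Big)^{2\sigma/3}\sum_nA_n^{2-4q\sigma/3}.
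\]
As $2-4q\sigma/3=2q$ and $2\sigma/3=1/q-1$, the right-hand side equals
$k^{1-1/q}S^{1/q}$.
\qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:main0}}\label{sect:proof}

As in \cite{S1,S3,S25}, we use the identities $\iop(\gamma)=\iop(\psi)^*\iop(\psi)$
and $\iop(\tau)=\iop(\nabla\psi)^*\iop(\nabla\psi)$, which give
\[
\lambda_k(\iop(\gamma))=s_k(\iop(\psi))^2,\qquad
\lambda_k(\iop(\tau))=s_k(\iop(\nabla\psi))^2 .
\]
Let $\beta=5/2$ in the general case, and $\beta=7/2$ under the condition
\eqref{eq:van}. For every $n$,
\[
\psi=e^{-g_n}u_n,\qquad\nabla\psi=e^{-g_n}\big(\nabla u_n-u_n\nabla g_n\big).
\]
By \eqref{eq:g}, the functions $e^{-g_n}$ and $\nabla g_n$ are bounded on $\CC_n$
uniformly in $n$. Moreover, $\|(u,\nabla u)\|_{j-1}=\|u\|_j$ for any $u$ and
$j\ge1$, so by \eqref{eq:def} and Theorem \ref{thm:reg},
\[
[(u_n,\nabla u_n)]_{\beta-1}\le[u_n]_\beta\lesssim\|u_n\|_0 .
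\]
Thus \eqref{eq:T} holds for $T=\psi$ with $U_n=u_n$, $\sigma=\beta$, and for
$T=\nabla\psi$ with $U_n=(u_n,\nabla u_n)$, $\sigma=\beta-1$. In both cases we can
take $A_n=C\|u_n\|_0$ with $C=C(N,Z,E)$. By \eqref{eq:g},
\[
A_n^2\lesssim\int_{\R^3}e^{-2|x-n|}\rho(x)\,dx
\lesssim\sum_{\nu\in\Z^3}e^{-2|\nu-n|}\,\|\rho\|_{\SL^1(\CC_\nu)}.
\]
The exponent $q=3/(2\sigma+3)$ is less than $1$, so $t\mapsto t^q$ is subadditive,
and
\[
\sum_nA_n^{2q}\lesssim\sum_\nu\|\rho\|_{\SL^1(\CC_\nu)}^q\sum_ne^{-2q|\nu-n|}
\lesssim\lat{\rho}_q^q .
\]
Now Theorem \ref{thm:int} gives
\[
s_k(\iop(T))^2\lesssim k^{-1/q}\,\lat{\rho}_q,\qquad k\ge1 .
\]
If $\beta=5/2$, then $q=3/8$ for $T=\psi$ and $q=1/2$ for $T=\nabla\psi$, which is
Theorem \ref{thm:main}. If $\beta=7/2$, then $q=3/10$ and $q=3/8$ respectively, which
is Theorem \ref{thm:main0}.
\qed

\end{document}
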